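\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\Kl{{\mathrm{Kl}}}

\title[Fourier Inversion on Quadric Cones]{Fourier Inversion on Quadric Cones and the Orthogonality of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the cone of isotropic vectors in a split quadratic space of dimension $2d$ over $\F_q$, and let $\cF$ be the operator on functions on $X$ whose kernel is the Kloosterman sum of the bilinear pairing. Slipper showed that $\cF^2=q^{2d}$ on functions whose average under scaling vanishes, by counting points on the intersections of $X$ with pairs of affine hyperplanes. We prove this theorem, for all $q$ and $d$, in two short computations. They use only the orthogonality of additive characters, and require neither point counts nor a classification of pairs of points of $X$. The same computations give a Hecke-type relation for $\cF$ on arbitrary functions.
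\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Basic Problem}
The aim of this paper is to give a short proof of the main theorem of Slipper \cite{Sli}, the inversion formula for the Kloosterman Fourier transform on a quadric cone.

Let $k=\F_q$ be a finite field of any characteristic, $\psi:k\to\C^\times$ a nontrivial additive character, and $V$ a $k$-vector space of dimension $d$. For $x=(u,u^\vee)$ and $y=(v,v^\vee)$ in $V\times V^*$, put
\[
Q(x)=\langle u,u^\vee\rangle,\qquad B(x,y)=\langle u,v^\vee\rangle+\langle v,u^\vee\rangle .
\]
Our cone is the finite set $X=\{x\in V\times V^*: Q(x)=0\}$, origin included. It carries the kernel
\[
K(x,y)=\Kl(B(x,y)),\qquad\text{where}\quad \Kl(b)=\sum_{t\in k^\times}\psi\Bigl(\frac bt+t\Bigr).
\]
For $f:X\to\C$, define
\[
\cF f(y)=\sum_{x\in X}f(x)K(x,y),\qquad Af(x)=\sum_{\lambda\in k^\times}f(\lambda x),
\]
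and let $\cS=\ker A$. The result to be proved is \cite[Theorem 6.1]{Sli}:

\vspace{3mm}

\textbf{Theorem \ref{main}.} Every $f\in\cS$ satisfies $\cF f\in\cS$ and $\cF^2f=q^{2d}f$.

\vspace{3mm}

For $d=3$ and $d=4$, this gives the involutivity of the intertwiners that \cite{Sli} attaches to opposite Borels in $\mathrm{SL}_3$ and to opposite Siegel parabolics in $\mathrm{Sp}_4$. Over local fields, the corresponding transform has been studied by Kobayashi-Mano \cite{KM}, Gurevich-Kazhdan \cite{GK} and Getz-Hsu-Leslie \cite{GHL}.

\subsection{Reduction to the Linear Fourier Transform}
The only earlier proof known to us is Slipper's. It expands both Kloosterman sums in $\sum_{y\in X}K(x,y)K(y,z)$, rescales $y$, and sums out the two Kloosterman variables. What is left is a count of the points of $X$, weighted by their membership in two affine hyperplanes $\Pi_1,\Pi_2$ which depend on $x$ and $z$. One must then find the cardinalities of $X$, $X\cap\Pi_i$ and $X\cap\Pi_1\cap\Pi_2$ for each relative position of $x$ and $z$. These counts are left to the reader in \cite{Sli}, and their outcome is recorded as a formula with five cases.

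We avoid the counts by proving inversion first for the linear kernel $\psi(B(x,y))$. The observation is that, for $f\in\cS$, \emph{the usual inversion formula on $V\times V^*$ remains true, up to a factor of $q$, when every variable is confined to the cone} (Proposition \ref{linear}). Confining the variables creates a single error term. Since $Q(x-z)=-B(x,z)$ is linear in $x$ when $x$ and $z$ lie on the cone, this term is an average over dilations, and so it vanishes on $\cS$. The passage from $\psi$ to $\Kl$ then takes one character sum over $k^\times$.

Several ingredients come from earlier work. Expanding the Kloosterman sums and rescaling $y$ is also how Slipper begins. The Fourier transform of the indicator function of a quadric, which we compute in (\ref{cone}), is classical and is a standard tool of finite field harmonic analysis; for odd $q$ it is stated in terms of Gauss sums in \cite[Lemma 2.1]{Koh}, following Koh and Shen. Treating the integration over the cone separately from the integration over dilations follows the shape of Gurevich and Kazhdan's formula over $p$-adic fields \cite[Section 1.3]{GK}. Lastly, our error term is the even-dimensional version of the kernel that Laumon-Letellier use for odd-dimensional quadratic spaces \cite[Section 3.4]{LL}. None of these results is assumed below.

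\subsection{Outline}
Section 2 proves inversion for the linear kernel.

Section 3 deduces Theorem \ref{main}.

Section 4 is not needed for the theorem. It records what the same formulas say about functions outside $\cS$.

\section{The Linear Fourier Transform on a Quadric Cone}

\subsection{Conventions}
We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. By \emph{orthogonality} we mean the identity $\sum_{e\in E}\psi(\ell(e))=|E|\cdot[\ell=0]$ for a linear form $\ell$ on a finite-dimensional $k$-vector space $E$. In particular,
\begin{equation}\label{orth}
\sum_{t\in k^\times}\psi(bt)=q[b=0]-1\qquad(b\in k).
\end{equation}

\subsection{Inversion for the Linear Kernel}
On all of $V\times V^*$, the next formula would be ordinary Fourier inversion, with constant $q^{2d}$.

\begin{prop}\label{linear}
For $f\in\cS$ and $z\in X$,
\[
\sum_{x,y\in X}f(x)\,\psi(B(x-z,y))=q^{2d-1}f(z).
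\]
\end{prop}

\begin{proof}
Fix $x\in X$ and write $x-z=(w,w^\vee)$. As $Q(x)=Q(z)=0$, we have $\langle w,w^\vee\rangle=-B(x,z)$. For $y=(v,v^\vee)$, orthogonality gives $[y\in X]=q^{-1}\sum_{a\in k}\psi(a\langle v,v^\vee\rangle)$. Inserting this and summing over $v^\vee$, we get
\begin{equation}\label{cone}
\begin{aligned}
\sum_{y\in X}\psi(B(x-z,y))
&=q^{-1}\sum_{a\in k}\sum_{v\in V}\sum_{v^\vee\in V^*}\psi\bigl(\langle av+w,v^\vee\rangle+\langle v,w^\vee\rangle\bigr)\\
&=q^{d-1}\sum_{a\in k}\sum_{v\in V}[av+w=0]\,\psi(\langle v,w^\vee\rangle)\\
&=q^{2d-1}[x=z]+q^{d-1}\sum_{a\in k^\times}\psi\bigl(B(x,z)/a\bigr).
\end{aligned}
\end{equation}
In the last step, the sum over $v$ equals $q^d[w=0][w^\vee=0]$ for $a=0$, and has the single term $v=-w/a$ for $a\ne0$.

Now multiply by $f(x)$ and sum over $x\in X$. The first term gives $q^{2d-1}f(z)$. After the substitution $x\mapsto ax$, the second gives $q^{d-1}\sum_{x\in X}Af(x)\,\psi(B(x,z))$, which is $0$.
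\end{proof}

\section{The Kloosterman Fourier Transform}

\begin{thm}[Slipper]\label{main}
Every $f\in\cS$ satisfies $\cF f\in\cS$ and $\cF^2f=q^{2d}f$.
\end{thm}

\begin{proof}
Since $K(x,\lambda y)=K(\lambda x,y)$, the operator $\cF$ commutes with $A$, and so preserves $\cS$.

Let $x,z\in X$. Expand the two Kloosterman sums, replace $y$ by $sy$, and put $s=-\lambda t$:
\begin{equation}\label{square}
\begin{aligned}
\sum_{y\in X}K(x,y)K(y,z)
&=\sum_{s,t\in k^\times}\psi(s+t)\sum_{y\in X}\psi\bigl(B(s^{-1}x+t^{-1}z,\,y)\bigr)\\
&=\sum_{\lambda,t\in k^\times}\psi\bigl((1-\lambda)t\bigr)\sum_{y\in X}\psi\bigl(B(x-\lambda z,\,y)\bigr).
\end{aligned}
\end{equation}
Multiply by $f(x)$ and sum over $x\in X$. Applying (\ref{orth}) to the sum over $t$, and Proposition \ref{linear} at the point $\lambda z\in X$, we obtain
\[
\cF^2f(z)=q^{2d-1}\sum_{\lambda\in k^\times}\bigl(q[\lambda=1]-1\bigr)f(\lambda z)
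=q^{2d}f(z)-q^{2d-1}Af(z)=q^{2d}f(z).\qedhere
\]
\end{proof}

\section{The Case of Arbitrary Functions}

\subsection{The Kernel of the Square}
Formulas (\ref{cone}) and (\ref{square}) hold for all $x,z\in X$. Substitute the first, with $\lambda z$ in place of $z$, into the second. Using (\ref{orth}) and $\sum_{\lambda\in k^\times}(q[\lambda=1]-1)=1$, we find
\begin{equation}\label{kernel}
\sum_{y\in X}K(x,y)K(y,z)
=q^{2d}[x=z]-q^{2d-1}\sum_{\lambda\in k^\times}[x=\lambda z]+q^{d-1}\bigl(q[B(x,z)=0]-1\bigr).
\end{equation}
The sum over $\lambda$ is $q-1$ if $x=z=0$, is $1$ if $x$ and $z$ are nonzero and proportional, and is $0$ otherwise. Thus (\ref{kernel}) recovers all five values listed in the proof of \cite[Theorem 6.1]{Sli}.

\subsection{A Hecke-Type Relation}
Question B of \cite[Section 4.3]{Sli} asks which relation replaces involutivity for arbitrary sheaves. We prove nothing about sheaves here, but (\ref{kernel}) answers the corresponding question for functions on $X$.

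\begin{prop}\label{hecke}
On the space of all functions $X\to\C$,
\[
\cF^2=q^{2d}-q^{d-1}(\cF+q^d)A .
\]
In particular, $\cF^2f=q^{2d}f$ if and only if $\cF(Af)=-q^dAf$.
\end{prop}

\begin{proof}
The first two terms on the right of (\ref{kernel}) are the kernels of $q^{2d}\,\mathrm{Id}$ and $-q^{2d-1}A$. By (\ref{orth}), the kernel of $\cF A$ is
\[
\sum_{\lambda\in k^\times}\Kl(\lambda B(x,z))
=\sum_{t\in k^\times}\psi(t)\sum_{\lambda\in k^\times}\psi\bigl(\lambda B(x,z)/t\bigr)
=1-q[B(x,z)=0].
\]
Hence the third term is the kernel of $-q^{d-1}\cF A$.
\end{proof}

\noindent\textbf{Remark}. Inversion does hold for some functions outside $\cS$. If $f$ is the indicator function of $V\times\{0\}$, then $Af=(q-1)f\neq0$, while orthogonality gives
\[
\cF f(v,v^\vee)=\sum_{t\in k^\times}\psi(t)\sum_{u\in V}\psi\bigl(\langle u,v^\vee\rangle/t\bigr)=-q^df(v,v^\vee).
\]

\end{document}
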